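\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\L{\Lambda}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\one{\vec{\mathbf{1}}}
\def\Ext{\mathrm{Ext}}

\title{\bf The Riemann-Roch Property for Lattices and Directed Graphs:\\ A Converse to the Baker-Norine Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asadi and Backman showed that a full-rank lattice orthogonal to a positive vector satisfies the Riemann-Roch formula exactly when it is uniform and reflection invariant. We replace these two conditions by one, and in every dimension we determine the lattices in general position which satisfy it. Up to scaling the coordinates, they are Laplacian lattices of complete undirected multigraphs. For the column chip-firing game on a dense directed graph, we show that reflection invariance is redundant and that the formula holds only for reversible graphs. For the row game, it holds for almost every directed graph. No such classification should be expected for all lattices: deciding the Riemann-Roch property is coNP-hard, even for simple directed graphs. In each fixed dimension our criterion decides it in polynomial time.
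\end{abstract}

\tableofcontents

\section{Introduction}

Graphs and directed graphs are finite and loopless, and parallel edges are allowed unless we call the graph simple. The remaining notation is collected in Section~\ref{sec:notation}.

Fix $n\ge1$ and a vector $R=(r_0,\dots,r_n)$ of positive integers. A \emph{divisor} is an element $D\in\Z^{n+1}$, and its \emph{degree} is $\deg D=R\cdot D$. Let $\L_R$ be the lattice of divisors of degree zero, and let $\L\subseteq\L_R$ have rank $n$. Two divisors are \emph{equivalent} if their difference lies in $\L$. We write $S$ for the set of divisors equivalent to an \emph{effective}, that is nonnegative, divisor, and $\Sigma$ for its complement. The maximal elements of $\Sigma$ are the \emph{extreme} divisors.

\begin{definition}
The rank of $D$ is $r(D)=\min\{\deg E: E\ge0,\ D-E\in\Sigma\}-1$. The lattice $\L$ has the Riemann-Roch property if there are an integer $g$ and a divisor $K$ of degree $2g-2$ such that
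\begin{equation}\label{eq:RR}
r(D)-r(K-D)=\deg D-g+1\qquad\text{for all }D\in\Z^{n+1}.
\end{equation}
\end{definition}

Baker and Norine~\cite{BN} proved (\ref{eq:RR}) for the Laplacian lattice of a connected undirected graph. Amini and Manjunath~\cite{AM} for $R=\one$, and then Asadi and Backman~\cite{AB} for all $R$, proved that (\ref{eq:RR}) holds if and only if $\L$ is \emph{uniform} and \emph{reflection invariant}. The first condition asks that all extreme divisors have the same degree. The second asks that their projections along $R$ form a centrally symmetric set.

This criterion does not say which lattices or directed graphs meet it. Amini and Manjunath raised that classification problem and treated the case $n=2$. They conjectured that every Riemann-Roch lattice comes from a directed graph, but this turned out to hold for all full-rank sub-lattices of $\L_{\one}$~\cite{PPW}. Manjunath and Sturmfels~\cite{MS} showed that complete multigraphs give generic lattices whose initial ideals satisfy a Riemann-Roch theorem. Hujter and T\'othm\'er\'esz~\cite{HT} showed that an Eulerian directed graph satisfies (\ref{eq:RR}) with the prescribed divisor $K_i=\mathrm{outdeg}(v_i)-2$ only if it is undirected. Lorenzini~\cite{Lor} and Folinsbee and Friedman~\cite{FF} study formulas for other rank functions. Here we keep the rank function, assume nothing about $K$, and make the criterion of~\cite{AB} explicit.

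Section~\ref{sec:lattices} is about lattices. Theorem~\ref{thm:criterion} shows that for every $\L$ the two conditions amount to a single one: there is only one class of maximal special divisors. Our main result is Theorem~\ref{thm:main}. Say that $\L$ is in general position if no short nonzero vector of $\L$ has a zero coordinate (Definition~\ref{def:gp}), and put $\cR=\mathrm{diag}(r_0,\dots,r_n)$. \emph{A lattice $\L$ in general position has the Riemann-Roch property if and only if $\cR\L$ is the Laplacian lattice of a complete undirected multigraph.} So in general position the examples of Baker and Norine are the only ones. The same theorem separates the roles of the two conditions. Central symmetry of the extreme divisors forces $\L$ to come from a complete directed graph, and uniformity then makes that graph reversible. The proof uses Scarf's pivoting between maximal lattice-free simplices~\cite{Sca,BHS}. It also gives a converse to the result of Manjunath and Sturmfels (Theorem~\ref{thm:generic}).

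Section~\ref{sec:digraphs} turns to the two chip-firing games of~\cite{AB}, which behave in opposite ways. For the row game, Theorem~\ref{thm:random} shows that \emph{almost every directed graph has the Riemann-Roch property}. The main input is a theorem of Nguyen and Wood~\cite{NW}. For the column game, Asadi and Backman proved the property for the directed graphs associated with arithmetical graphs. Up to a common factor in the edge multiplicities, these are the reversible directed graphs. Theorem~\ref{thm:dense} gives the converse when every vertex has at least $n/2+2$ in-neighbors and out-neighbors, and shows that uniformity alone then suffices. The bound cannot be lowered to $n/2$.

One would like a classification of this kind with no hypothesis on $\L$. We do not give one, and Section~\ref{sec:deciding} shows why. By Theorem~\ref{thm:hard}, \emph{deciding the Riemann-Roch property is coNP-hard}, even for the row game on simple strongly connected directed graphs. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, the property is not equivalent to the existence of any structure that can be checked in polynomial time. For fixed $n$, Theorem~\ref{thm:fixed} turns our criterion into a polynomial-time algorithm.

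\subsection{Basic Notations and Definitions}\label{sec:notation}

Let $I=\{0,\dots,n\}$, let $e_0,\dots,e_n$ be the standard basis, and let $\chi_U=\sum_{i\in U}e_i$. The relations $x\le y$ and $x<y$ are required in every coordinate. We write $x\vee y$ for the coordinatewise maximum and put $\deg^+x=\deg(x\vee0)$.

The set of extreme divisors is $\Ext$. From now on $g$ denotes $1+\max\{\deg D:D\in\Sigma\}$, which is $g_{\max}$ in~\cite{AB}. We call $\L$ \emph{symmetric} if $K-\Ext=\Ext$ for some divisor $K$. A uniform lattice is symmetric if and only if it is reflection invariant, because projection along $R$ is then an affine bijection on a hyperplane containing $\Ext$.

Let $\vec G$ be a strongly connected directed graph on $v_0,\dots,v_n$ with $a_{ij}$ edges from $v_i$ to $v_j$. Its Laplacian $\vec Q$ has off-diagonal entries $-a_{ij}$ and zero row sums. The rows of $\vec Q$ span the \emph{row lattice}, which lies in $\L_{\one}$. The columns span the \emph{column lattice}, which lies in $\L_R$ for a positive vector $R$ with $R^T\vec Q=0$, unique up to scale. Both lattices have rank $n$, and they are the lattices of the row and column games~\cite{AB}. We call $\vec G$ \emph{complete} if $a_{ij}>0$ for all $i\ne j$, and \emph{reversible} if $r_ia_{ij}=r_ja_{ji}$ for all $i,j$. Reversibility says that $\cR\vec Q$ is the Laplacian of an undirected multigraph.

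\section{The Riemann-Roch Property for Sub-lattices of $\L_R$}\label{sec:lattices}

\subsection{Preliminaries}

The facts in this subsection are essentially known~\cite{AM,AB,BN,HT}. We prove them in the form that we use.

\begin{lemma}\label{lem:basic}
Let $b^1,\dots,b^n$ be a basis of $\L$. Every divisor of degree at least $\sum_j\deg^+b^j$ lies in $S$. Every element of $\Sigma$ lies below an extreme divisor, and
\begin{equation}\label{eq:rank}
r(D)+1=\min_{\nu\in\Ext}\deg^+(D-\nu).
\end{equation}
\end{lemma}

\begin{proof}
If $D-\sum_j(b^j\vee0)$ has nonnegative degree, it dominates a real combination $\sum_j\lambda_jb^j$. Then $D\ge\sum_j\lceil\lambda_j\rceil b^j$, so $D\in S$. Thus degrees are bounded above on $\Sigma$, which gives the second claim. Finally, $D-E\in\Sigma$ if and only if $E\ge D-\nu$ for some $\nu\in\Ext$.
\end{proof}

Call $x\in\Z^{n+1}$ \emph{free} if no $p\in\L$ satisfies $p<x$, or equivalently if $x-\one\in\Sigma$. A \emph{corner} is a maximal free vector, so the set of corners is $\C=\Ext+\one$. The largest degree of a free vector is
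\[
m=g-1+\sum_{i}r_i .
\]
A free vector $x$ is a corner if and only if for each $i\in I$ there is $p\in\L$ with
\begin{equation}\label{eq:facet}
p_i=x_i\quad\text{and}\quad p_j<x_j\ \text{ for all } j\ne i.
\end{equation}
It follows that the set of corners of $\cR\L\subseteq\L_{\one}$ is $\cR\C$. In particular $\L$ is uniform, or symmetric, if and only if $\cR\L$ is.

\begin{lemma}\label{lem:orders}
Let $\L$ be the column lattice of a strongly connected directed graph. For a linear order $\prec$ on $I$ put $x^\prec_j=\sum_{k\succ j}a_{jk}$.
\begin{itemize}
\item[(i)] The vector $x^\prec$ is free.
\item[(ii)] Given $i\in I$, every free vector is equivalent to some $y\le x^\prec$, where $\prec$ has $i$ as its last element.
\item[(iii)] If $\prec$ lists the vertices along a directed Hamiltonian cycle, then $x^\prec$ is a corner.
\end{itemize}
\end{lemma}

\begin{proof}
We use the formula $(-\vec Qf)_j=\sum_ka_{jk}(f_k-f_j)$ for $f\in\Z^{n+1}$.

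(i) If $j$ is the last index at which $f$ is least, then $(-\vec Qf)_j\ge x_j^\prec$.

(ii) Let $x$ be free. Consider the $f$ with $f_i=0$ for which $y=x+\vec Qf$ is positive outside $i$. They exist because $\L$ has rank $n$. They are bounded below because $\vec Q$, with row and column $i$ deleted, has a nonnegative inverse. Choose one with $\sum_jf_j$ least. For a nonempty $U\subseteq I\setminus\{i\}$, comparison with $f-\chi_U$ gives $j\in U$ with $y_j\le\sum_{k\notin U}a_{jk}$. Start with $U=I\setminus\{i\}$, place such a $j$ last within $U$, remove it, and repeat. The resulting order has $y_j\le x_j^\prec$ for $j\ne i$. Also $y_i\le0=x^\prec_i$, since $y$ is free.

(iii) We check (\ref{eq:facet}) at the index $j$ for $p=-\vec Q\chi_{\{k:\,k\succ j\}}$. For $l\preceq j$ we have $p_l=\sum_{k\succ j}a_{lk}$. This equals $x^\prec_l$ if $l=j$. It is smaller if $l\prec j$, as it omits the edge from $l$ to its successor. For $l\succ j$ we have $p_l=-\sum_{k\preceq j}a_{lk}\le0\le x_l^\prec$. The first inequality is strict if $l$ is last, and the second is strict otherwise.
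\end{proof}

\subsection{Special Divisors and the Riemann-Roch Criterion}

By (\ref{eq:rank}), every divisor satisfies $r(D)\ge\deg D-g$. Call $D$ \emph{special} if the inequality is strict. Let $\mathcal N$ be the set of elements of $\Sigma$ of degree $g-1$.

\begin{lemma}\label{lem:special}
A divisor is special if and only if it dominates no element of $\mathcal N$. Special divisors have degree at most $2g-2$.
\end{lemma}

\begin{proof}
For $\nu\in\Ext$ we have $\deg^+(D-\nu)\ge\deg D-g+1$, with equality exactly when $\nu\le D$ and $\nu\in\mathcal N$. This proves the first claim. If $\deg D\ge2g-1$ and $\nu\in\mathcal N$, then $D-\nu\in S$, so $D$ dominates a divisor equivalent to $\nu$.
\end{proof}

The equivalence of (i) and (ii) below is the criterion of~\cite{AB}. Conditions (iii) and (iv) are modelled on the classical descriptions of symmetric numerical semigroups; compare also the remark in~\cite[\S2]{BN} on the condition $r(K)\ge g-1$.

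\begin{theorem}\label{thm:criterion}
For every sub-lattice $\L\subseteq\L_R$ of rank $n$, the following are equivalent.
\begin{itemize}
\item[(i)] $\L$ has the Riemann-Roch property.
\item[(ii)] $\L$ is uniform and reflection invariant.
\item[(iii)] All maximal special divisors are equivalent.
\item[(iv)] For each $d\in\Z$, there are as many special classes of degree $2g-2-d$ as there are classes of degree $d$ in $S$.
\end{itemize}
In this case the divisors $K$ satisfying (\ref{eq:RR}) are the maximal special divisors.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iv). Divisors of large degree are not special, so the integer in (\ref{eq:RR}) is our $g$. The formula then says that the set of special divisors is $K-S$. This gives (iv) and the last assertion.

(iv)$\Rightarrow$(iii). The case $d=0$ gives a special divisor $K$ of degree $2g-2$. By Lemma~\ref{lem:special}, all of $K-S$ is special. Each degree has finitely many classes, so by (iv) there are no other special divisors. The maximal elements of $K-S$ form the class of $K$.

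(iii)$\Rightarrow$(ii). If $K$ is maximal special, the set of special divisors is $K-S$ and its complement is $K-\Sigma$. Taking minimal elements of this complement gives $\mathcal N=K-\Ext$. Hence $\L$ is uniform, $\Ext=\mathcal N$, and $\L$ is symmetric.

(ii)$\Rightarrow$(i). Let $K-\Ext=\Ext$. For each $\nu\in\Ext$,
\[
\deg^+(D-\nu)-\deg^+\bigl((K-D)-(K-\nu)\bigr)=\deg(D-\nu)=\deg D-g+1.
\]
Now apply (\ref{eq:rank}).
\end{proof}

\subsection{Corners of Generic Lattices}

Following~\cite{BHS}, and in line with~\cite{PS}, call $\L$ \emph{generic} if any two distinct points $p,q\in\L$ for which $p\vee q$ is free differ in every coordinate. In this subsection $\L$ is generic.

For a corner $x$ and an index $i$, the lattice point in (\ref{eq:facet}) is now unique, and we denote it by $p^i(x)$. Every lattice point $p\le x$ agrees with $x$ in some coordinate, so it is one of $p^0(x),\dots,p^n(x)$. Put
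\[
\C_i=\{x\in\C: p^i(x)=0\}=\{x\in\C: x_i=0\text{ and }x_j>0\text{ for all }j\ne i\}.
\]
This finite set contains exactly one corner from each class. For $a\in I$, let $\sigma_x(a)$ be the index $b\ne a$ for which $p^b(x)_a$ is largest. It is unique by genericity. The next two lemmas belong to Scarf's theory~\cite{Sca,BHS}, and we include their proofs.

\begin{lemma}\label{lem:pivot}
Let $x$ be a corner and $b=\sigma_x(a)$. Lower coordinate $a$ of $x$ to $p^b(x)_a$, and then raise coordinate $b$ as far as the vector stays free. The result is a corner $x'$ with $x'_a<x_a$ and $x'_b>x_b$, and
\[
p^a(x')=p^b(x),\qquad p^k(x')=p^k(x)\quad\text{for }k\ne a,b .
\]
Moreover $\sigma_{x'}(b)=a$, and the same operation applied to $x'$ and $b$ returns $x$.
\end{lemma}

\begin{proof}
The raising is stopped by a lattice point $q$ with $q_b=x'_b$ and $q_j<x'_j$ for $j\ne b$. As $q_a<x'_a=p^b(x)_a$, we have $q\ne p^b(x)$. Both points lie below the free vector $x'$, so genericity gives $x'_b>x_b$. Now $q$, $p^b(x)$ and the $p^k(x)$ satisfy (\ref{eq:facet}) for $x'$ at the indices $b$, $a$ and $k$, respectively. Apart from $q$, the point with the largest coordinate $b$ is $p^b(x)$. This gives the last sentence.
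\end{proof}

We call the step from $x$ to $x'$ a \emph{pivot} which \emph{lowers} $a$ and \emph{raises} $b$.

\begin{lemma}\label{lem:connected}
Let $\emptyset\ne J\subseteq I$. Two corners with the same $p^k$ for all $k\in J$ are joined by a sequence of pivots which change no coordinate in $J$.
\end{lemma}

\begin{proof}
We use induction on the size of $A=I\setminus J$. If $A$ is empty, the corners are equal. Otherwise fix $b\in A$. Let $\mathcal F$ be the finite set of corners with the given points $p^k$, $k\in J$, and let $z=\bigvee_{k\in J}p^k$. By induction, members of $\mathcal F$ with the same $p^b$ are joined. Call $x\in\mathcal F$ \emph{final} if $p^b(x)_a\le z_a$ for all $a\in A\setminus\{b\}$.

Let $x$ and $x'$ be final, with $x_b\le x'_b$. Then $p^b(x)$ is strictly below $x'$ in every coordinate other than $b$. As $x'$ is free, $x_b=x'_b$ and $p^b(x)=p^b(x')$. So all final corners are joined. It remains to join a non-final $x$ to a member of $\mathcal F$ with a larger coordinate $b$.

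Put $q=p^b(x)$ and choose $a\in A\setminus\{b\}$ with $q_a>z_a$. Lower coordinate $a$ of $x$ to $q_a$. Raise the coordinates in $A\setminus\{a,b\}$ one at a time as far as the vector stays free, and then do the same with coordinate $a$. Call the result $y$. The raising of each $k\in A\setminus\{b\}$ is stopped by a lattice point $q^k$, which satisfies (\ref{eq:facet}) for $y$ at $k$. For $k\ne a$ this happens before $a$ is raised, so $q^k_a<q_a$. Since $q^a_b<y_b=q_b$, we have $q^a\ne q$, and genericity gives $y_a>q_a$. Hence $y$ is a corner in $\mathcal F$ with $p^b(y)=q$ and $\sigma_y(a)=b$. So $y$ is joined to $x$, and the pivot at $y$ which lowers $a$ raises $b$.
\end{proof}

The implication (i)$\Rightarrow$(ii) below is the reflection invariance of the parking function ideals in~\cite{MS}. The new content is its converse.

\begin{theorem}\label{thm:generic}
For a generic lattice $\L$, the following are equivalent.
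\begin{itemize}
\item[(i)] $\L$ is the column lattice of a complete directed graph.
\item[(ii)] Each of the sets $\C_0,\dots,\C_n$ is centrally symmetric.
\item[(iii)] For every corner $x$, the map $\sigma_x:I\to I$ is a permutation.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:orders}, $\C_i$ consists of the $x^\prec$ with $i$ last. Let $\prec'$ reverse the order of the other indices. Then $x^\prec+x^{\prec'}$ does not depend on $\prec$.

(ii)$\Rightarrow$(iii). Let $\kappa^k-\C_k=\C_k$. Since $\C=\C_k+\L$, we have $\kappa^k-\C=\C$. Hence translation by $t=\kappa^k-\kappa^0$ preserves $\C$, and therefore also $\Sigma$ and $S$. Thus $t$ and $-t$ lie in $S$, which forces $t\in\L$. So the reflection $x\mapsto\kappa^0-x$ permutes the sets $\C_k+p$ with $p\in\L$. In other words, if two corners have the same $p^k$, then so do their reflections.

Fix a corner $x$ and an index $i$. At $\kappa^0-x$ perform the pivot which lowers $i$, say raising $a$, and reflect the result. We obtain a corner $x'$ with $x'_i>x_i$, and with $x'_k=x_k$ and $p^k(x')=p^k(x)$ for $k\ne a,i$. In particular $p^k(x)_a<x'_a$ for these $k$. On the other hand $p^i(x)$ is strictly below $x'$ in every coordinate other than $a$. As $x'$ is free, $p^i(x)_a\ge x'_a$. Therefore $\sigma_x(a)=i$, and $\sigma_x$ is onto.

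(iii)$\Rightarrow$(i). For each $i$, choose $c^i\in\L$ which is negative outside $i$ and, subject to this, has the least coordinate $i$. Then $0\vee c^i$ is free, and so is its translate $0\vee(-c^i)$. A corner above $0\vee(-c^i)$ is positive outside $i$ and nonnegative at $i$. Being free, it lies in $\C_i$.

We claim that \emph{every} member of $\C_i$ dominates $-c^i$. Suppose that $x\in\C_i$ does. Then $-c^i=p^a(x)$ for some $a\ne i$. For $k\ne a,i$ we have $p^a(x)_k>0=p^i(x)_k$, so $\sigma_x(k)\ne i$. By (iii), it follows that $\sigma_x(a)=i$. Hence a pivot at $x$ which does not change coordinate $i$ does not lower $a$. By Lemma~\ref{lem:pivot}, the new corner still dominates $p^a(x)=-c^i$. The claim now follows from Lemma~\ref{lem:connected} with $J=\{i\}$.

Let $x$ be any corner. The claim gives $p^i(x)-c^i\le x$, so there is a map $\tau:I\to I$ with
\[
p^i(x)-c^i=p^{\tau(i)}(x)\qquad\text{for all }i\in I.
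\]
If $U$ is a cycle of $\tau$, then $\sum_{i\in U}c^i=0$. This sum is negative outside $U$, so $U=I$. Thus the matrix with columns $c^0,\dots,c^n$ has zero row sums and negative off-diagonal entries. It is the Laplacian of a complete directed graph. Moreover, any two lattice points below a common corner differ by an element of its column lattice $\L'$.

Finally we show that each nonzero $u\in\L$ lies in $\L'$, by induction on $\deg^+u$. If $0\vee u$ is free, then $0$ and $u$ lie below a common corner, and we are done. Otherwise choose $p\in\L$ with $p<0\vee u$. Since $u$ has both a positive and a negative coordinate, the numbers $\deg^+p=\deg(0\vee p)$ and $\deg^+(u-p)=\deg(u\vee p)$ are smaller than $\deg^+u$. So $p$ and $u-p$ lie in $\L'$.
\end{proof}

\subsection{Riemann-Roch Theorem for Lattices in General Position}

\begin{definition}\label{def:gp}
The lattice $\L$ is in general position if no nonzero $u\in\L$ with $\deg^+u\le2m$ has a zero coordinate.
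\end{definition}

Such a lattice is generic, because $\deg^+(p-q)=\deg(p\vee q)$ for $p,q\in\L$.

\begin{theorem}\label{thm:main}
Let $\L\subseteq\L_R$ be a lattice of rank $n$ in general position.
\begin{itemize}
\item[(i)] $\L$ is symmetric if and only if it is the column lattice of a complete directed graph.
\item[(ii)] $\L$ has the Riemann-Roch property if and only if it is the column lattice of a complete reversible directed graph, that is, if and only if $\cR\L$ is the Laplacian lattice of a complete undirected multigraph.
\end{itemize}
In case (ii), formula (\ref{eq:RR}) holds with $K_i=\sum_ja_{ij}-2$.
\end{theorem}

\begin{proof}
(i) Suppose that $\kappa-\C=\C$, and fix $i$. For $x\in\C_i$, let $\bar x$ be the member of $\C_i$ equivalent to $\kappa-x$. The vectors $x+\bar x$ are nonnegative, vanish at $i$, have degree at most $2m$, and are all equivalent. The difference $u$ of two of them is a lattice vector with $u_i=0$ and $\deg^+u\le2m$, so $u=0$. Hence $\C_i$ is centrally symmetric, and Theorem~\ref{thm:generic} applies.

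Conversely, for a complete directed graph Lemma~\ref{lem:orders} shows that the corners are the vectors equivalent to some $x^\prec$. The vectors of two opposite orders add up to the vector of outdegrees. This proves (i), and gives $K-\Ext=\Ext$ for the stated $K$.

(ii) By (i) and Theorem~\ref{thm:criterion}, it remains to decide when a complete directed graph has a uniform column lattice. We have $\deg x^\prec=\sum_{j\prec k}r_ja_{jk}$. Exchanging two consecutive indices $j\prec k$ changes this by $r_ka_{kj}-r_ja_{jk}$. So the degree is independent of $\prec$ exactly when the graph is reversible.
\end{proof}

\begin{remark}\label{rem:typical}
General position is typical. Fix $n$ and $R$, and choose $n$ vectors of $\L_R$ independently and uniformly from a ball of radius $T$. If they are independent, Lemma~\ref{lem:basic} gives $m=O(T)$. Given $\epsilon>0$, for large $T$ their least singular value is at least a constant times $T$ with probability at least $1-\epsilon$. Definition~\ref{def:gp} then involves only combinations with bounded coefficients, and each of these has a zero coordinate with probability $O(1/T)$. So the probability of general position tends to $1$.

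The same is true for complete multigraphs with multiplicities drawn from $[T,2T]$. For such a graph with Laplacian $Q$, the bound $\deg^+(Qf)\le2m$ forces $\max f-\min f\le2n(n+1)$. Thus only boundedly many linear equations in the multiplicities have to be avoided.
\end{remark}

The first example below shows that general position alone does not produce a complete directed graph. The second shows that Theorem~\ref{thm:main} fails if $2m$ is replaced by $m-3$, so the radius in Definition~\ref{def:gp} is asymptotically within a factor $2$ of the best possible. We do not know the best constant.

\begin{example}
For $n=3$ and $R=\one$, some lattices in general position are not column lattices of complete directed graphs.
\end{example}

\begin{proof}
Take basis vectors $u$ and $v$ with signs $(+,+,-,-)$ and $(+,-,+,-)$, and put $x=(u\vee0)+(v\vee0)$. No integer combination $\alpha u+\beta v$ is strictly below $x$: each of the four cases, according as $\alpha\ge1$ or not and $\beta\ge1$ or not, fails in one coordinate. If the third basis vector is far enough from the plane of $u$ and $v$, then $x$ is a corner with points $u+v,u,v,0$. These conditions hold on an open cone of bases, so by Remark~\ref{rem:typical} we may assume general position. The four points are coplanar, whereas the points in the proof of Lemma~\ref{lem:orders}(iii) are affinely independent.
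\end{proof}

\begin{example}
Let $R=\one$ and $a\ge3$, and let $\L$ be spanned by $(-a,a,0)$ and $(-1,-1,2)$. Then $\L$ has the Riemann-Roch property, and every nonzero $u\in\L$ with a zero coordinate has $\deg^+u\ge m-2$. But $\L$ is not the Laplacian lattice of a complete multigraph.
\end{example}

\begin{proof}
The class of $D$ is given by $d=\deg D$ and the residue $j$ of $D_1-D_0$ modulo $2a$, taken with $|j|\le a$. It lies in $S$ exactly when $|j|\le d$. So $(d,j)=(a-1,a)$ is the only extreme class. This gives the Riemann-Roch property and $m=a+2$. A lattice vector with a zero coordinate has all its entries divisible by $a$. Finally, $\L$ has index $2a$ in $\L_{\one}$, while a complete multigraph with three vertices and $m=a+2$ edges has at least $2a+1$ spanning trees.
\end{proof}

\section{Chip-Firing Games on Directed Graphs}\label{sec:digraphs}

In this section $N=n+1$ is the number of vertices.

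\subsection{Row Chip-Firing Game and Random Directed Graphs}

Fix $0<q<1$. In the random directed graph $\vec G(N,q)$ each ordered pair of distinct vertices is an edge independently with probability $q$. This graph is strongly connected with probability tending to $1$. Let $\L$ be its row lattice. Nguyen and Wood~\cite{NW} proved that for each finite abelian group $B$,
\begin{equation}\label{eq:NW}
\lim_{N\to\infty}\Pr(\L_{\one}/\L\cong B)=\frac{1}{|B|\,|\mathrm{Aut}\,B|}\prod_{k\ge2}\zeta(k)^{-1}.
\end{equation}
These limits sum to $1$ over all isomorphism types~\cite{CL}. Call a function $f$ from the vertices to an abelian group \emph{harmonic} if $\sum_{w:\,v\to w}(f(w)-f(v))=0$ at every vertex $v$.

\begin{lemma}\label{lem:onto}
Let $B\ne0$ be a finite abelian group. With probability tending to $1$, every harmonic function on $\vec G(N,q)$ which vanishes at $v_0$ and whose values generate $B$ maps onto $B$.
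\end{lemma}

\begin{proof}
For a fixed function, the conditions at different vertices are independent events. Let $\rho=\max(q,1-q)$, and let $\mu$ be the group of $|B|$th roots of unity.

Consider a nonconstant function into $\mu$ which takes one value at least $(1-\delta)N$ times. At each vertex its condition holds with probability at most $\rho$, because switching one edge to a vertex with a different value changes the outcome. There are at most $\binom{N}{\lfloor\delta N\rfloor}|B|^{\delta N+1}$ such functions. So for a small fixed $\delta>0$, with probability tending to $1$ none of them is harmonic.

If $f$ is as in the statement and $\psi$ is a nontrivial character of $B$, then $\psi\circ f$ is harmonic and nonconstant. We may therefore restrict attention to those $f$ for which each such $\psi\circ f$ takes every value fewer than $(1-\delta)N$ times. Let $\theta<1$ be the maximum of $|1-q+q\omega|$ over $\omega\in\mu\setminus\{1\}$. The condition for $f$ at $v$ has probability
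\[
\frac1{|B|}\sum_\psi\prod_{w\ne v}\bigl(1-q+q\,\psi(f(w)-f(v))\bigr)\le\frac1{|B|}+\theta^{\delta N},
\]
where the sum is over all characters. At most $|B|(|B|-1)^N$ functions are not onto, and
$|B|(|B|-1)^N(|B|^{-1}+\theta^{\delta N})^N\to0$.
\end{proof}

\begin{theorem}\label{thm:random}
With probability tending to $1$, the row lattice of $\vec G(N,q)$ has the Riemann-Roch property and $g\le1$. The probability that $g=0$ tends to $\prod_{k\ge2}\zeta(k)^{-1}$.
\end{theorem}

\begin{proof}
Since the limits in (\ref{eq:NW}) sum to $1$, it suffices to treat each event $\L_{\one}/\L\cong B$ separately. If $B=0$, the divisors of degree $-1$ form the only extreme class. Then $\L$ is uniform and symmetric, with $g=0$.

Let $B\ne0$. The function sending $v_i$ to the class of $e_i-e_0$ is harmonic, and its values generate $B$. By Lemma~\ref{lem:onto}, outside an event of probability $o(1)$ every class of degree $1$ contains some $e_i$. Then $S$ consists of $\L$ and all divisors of positive degree. Also every divisor of negative degree lies below a member of each class of degree $0$. So $\Ext=\L_{\one}\setminus\L$, and $\L$ is uniform and symmetric, with $g=1$ and $K=0$.
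\end{proof}

\subsection{Column Chip-Firing Game and Dense Directed Graphs}

We use the theorem of Ghouila-Houri~\cite{GH}: a directed graph on $M\ge2$ vertices is Hamiltonian if every vertex has at least $M/2$ in-neighbors and at least $M/2$ out-neighbors. Neighbors are counted without multiplicity.

\begin{theorem}\label{thm:dense}
Suppose that every vertex of $\vec G$ has at least $n/2+2$ in-neighbors and at least $n/2+2$ out-neighbors, with arbitrary edge multiplicities. Then the following are equivalent.
\begin{itemize}
\item[(i)] The column lattice of $\vec G$ has the Riemann-Roch property.
\item[(ii)] The column lattice of $\vec G$ is uniform.
\item[(iii)] $\vec G$ is reversible.
\end{itemize}
\end{theorem}

\begin{proof}
As in~\cite{AB}, (iii)$\Rightarrow$(i) follows from the Baker-Norine theorem for $\cR\vec Q$, and (i)$\Rightarrow$(ii) is part of Theorem~\ref{thm:criterion}. Assume (ii).

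Every directed path on $k\le4$ vertices extends to a Hamiltonian cycle. Indeed, replace the path by one vertex which has the in-neighbors of its first vertex and the out-neighbors of its last. Each vertex retains at least $(N+3)/2-(k-1)\ge(N-k+1)/2$ neighbors of each kind, so Ghouila-Houri's theorem applies.

Order the vertices along this cycle, beginning with the path. By Lemma~\ref{lem:orders}(iii) and uniformity, $\deg x^\prec=m$. By Lemma~\ref{lem:orders}(i), no rearrangement of the path can increase this degree. Put $s_{ij}=r_ia_{ij}-r_ja_{ji}$. Changing the relative order of a pair from $j\prec i$ to $i\prec j$ adds $s_{ij}$ to the degree.

Suppose that $s_{uv}>0$, so that $u\to v$ is an edge. Among the other $N-2$ vertices, at least $(N+1)/2$ are out-neighbors of $v$, and at least as many are in-neighbors of $u$. So there are distinct $y,z$ with $v\to y\to u$ and $v\to z\to u$. Three rearrangements of paths give
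\[
\begin{array}{ll}
(v,y,u)\mapsto(y,u,v): & s_{uv}-s_{vy}\le0,\\
(v,z,u)\mapsto(u,v,z): & s_{uv}-s_{zu}\le0,\\
(y,u,v,z)\mapsto(v,y,z,u):\quad & s_{vy}+s_{zu}-s_{uv}\le0.
\end{array}
\]
Their sum is $s_{uv}\le0$, a contradiction. As $s_{ij}=-s_{ji}$, all $s_{ij}$ vanish.
\end{proof}

\begin{example}
Let $n$ be even, and let $A$ and $B$ be disjoint sets of size $n/2$. Take complete undirected graphs on $A\cup\{v_0\}$ and $B\cup\{v_0\}$, viewing each edge as two opposite directed edges. Add a directed triangle $v_0\to b\to a\to v_0$ with $a\in A$ and $b\in B$. Every vertex has at least $n/2$ neighbors of each kind, and the column lattice has the Riemann-Roch property, but the graph is not reversible.
\end{example}

\begin{proof}
The graph is Eulerian, so $R=\one$, and the edge $b\to a$ has no opposite edge. By Lemma~\ref{lem:orders}(ii) we need only consider orders with $v_0$ last. Moving all of $B$ in front of all of $A$ decreases no coordinate of $x^\prec$. The vectors of the resulting orders all have the same degree, so up to equivalence they are exactly the corners. If $\prec'$ reverses such an order within $A$ and within $B$, then $x^\prec+x^{\prec'}$ is independent of $\prec$. So the lattice is uniform and symmetric.
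\end{proof}

\section{Deciding the Riemann-Roch Property}\label{sec:deciding}

The input is $R$ together with a basis of $\L$, written in binary.

\subsection{Lattices of Fixed Dimension}

We use a theorem of Kannan~\cite{Kan}, in the form given by Eisenbrand and Shmonin~\cite{ES}. Let $P$ be a rational polyhedron and let $A,C$ be rational matrices. If the dimensions of $y$ and $z$ are fixed, one can decide in polynomial time whether for every integer $z\in P$ there is an integer $y$ with $Ay\le Cz$. Reflection invariance is not a sentence of this form, since it has a further quantifier over the center of reflection. Theorem~\ref{thm:criterion} removes that quantifier.

\begin{theorem}\label{thm:fixed}
For fixed $n$, one can decide in polynomial time whether $\L$ has the Riemann-Roch property, and if so compute $g$ and $K$.
\end{theorem}

\begin{proof}
Let $A$ be the matrix whose columns are the basis. Then $D\in S$ if and only if $Ay\le D$ has an integer solution. Thus, for a linear system in a fixed number of integer variables, we can test whether every divisor $D$ occurring in a solution lies in $S$.

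First find $g$ by binary search, using $g-1\ge-r_0$ and the bound in Lemma~\ref{lem:basic}. We can then test whether a given divisor is special: by Lemma~\ref{lem:special}, this means that every divisor of degree $g-1$ below it lies in $S$. Start from $-2e_0$, which is special because its degree is less than $g-1$. Raise each coordinate in turn as far as the divisor stays special, using binary search and the degree bound $2g-2$. This produces a maximal special divisor $K$.

Accept if $\deg K=2g-2$ and $K-\nu\in\Sigma$ for all $\nu\in\Ext$. The second condition can be tested, since it says that $D\in S$ whenever $D+e_0,\dots,D+e_n$ and $K-D$ all lie in $S$. By Theorem~\ref{thm:criterion}, a Riemann-Roch lattice is accepted. Conversely, if $\L$ is accepted and $\nu\in\Ext$, then $\nu$ and $K-\nu$ have degrees at most $g-1$ which add up to $2g-2$. So both lie in $\mathcal N$, and $\L$ is uniform and symmetric.
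\end{proof}

\subsection{Lattices and Directed Graphs of Arbitrary Size}

Let $\Phi$ be a formula in conjunctive normal form with $s\ge2$ variables, at least one clause, and no clause containing two opposite literals. We use the graph $H$ from the hardness proof for well-covered graphs of Chv\'atal and Slater~\cite{CS}. Its vertex set $V$ consists of the literals and the clauses. Opposite literals are adjacent, any two clauses are adjacent, and each clause is adjacent to its literals. Put
\[
h=|V|,\qquad k=s+1,\qquad w=h-k\ge2.
\]
Independent sets have size at most $k$. A maximal independent set contains one literal for each variable, and it contains no clause exactly when these literals satisfy $\Phi$. So $H$ has a maximal independent set of size less than $k$ if and only if $\Phi$ is satisfiable.

Write the elements of $F=\mathbb F_2^V\times\mathbb F_2$ as pairs $(X,\epsilon)$ with $X\subseteq V$. List the following elements as $\gamma_0,\dots,\gamma_n$, with weights $r_0,\dots,r_n$:
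\begin{itemize}
\item the \emph{light} elements $(\{v\},0)$ for $v\in V$, of weight $1$;
\item the \emph{heavy} elements $(Y,1)$, where $Y$ is empty or an edge of $H$, of weight $w$;
\item the \emph{heavy} element $(V,1)$, of weight $k+2$.
\end{itemize}
Put $\gamma(D)=\sum_iD_i\gamma_i$ and $\L_\Phi=\{D\in\L_R:\gamma(D)=0\}$. This lattice contains $2\L_R$, so it has rank $n$. A basis can be computed in polynomial time.

\begin{lemma}\label{lem:reduction}
The lattice $\L_\Phi$ has the Riemann-Roch property if and only if $\Phi$ is unsatisfiable.
\end{lemma}

\begin{proof}
The class of $D$ is determined by the pair $(\gamma(D),\deg D)$. If $\L_\Phi$ is uniform, the divisors $2\nu$ with $\nu\in\Ext$ are therefore all equivalent, and so $\L_\Phi$ is symmetric. Thus the Riemann-Roch property is equivalent to uniformity.

Let $\ell(\gamma)$ be the least degree of an effective $D$ with $\gamma(D)=\gamma$. The homomorphism $(X,\epsilon)\mapsto|X|+w\epsilon \pmod 2$ sends each $\gamma_i$ to $r_i$. Also, twice a light element has class $(0,2)$. Hence the classes are the pairs $(\gamma,d)$ with $d\equiv\ell(\gamma)\pmod2$, and such a class lies in $S$ exactly when $d\ge\ell(\gamma)$. The extreme classes are therefore the pairs $(\gamma,\ell(\gamma)-2)$ for which
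\begin{equation}\label{eq:local}
\ell(\gamma+\gamma_i)<\ell(\gamma)+r_i\qquad\text{for all }i.
\end{equation}

Two heavy elements $(Y,1)$ and $(Y',1)$ can be replaced by $|Y\triangle Y'|$ light ones at no extra cost, because $4\le2w$ and $h\le w+k+2$. So a cheapest representation needs at most one heavy element, and we find
\[
\ell(X,0)=|X|,\qquad
\ell(X,1)=\begin{cases}h-k+|X|&\text{if $X$ is independent},\\[2pt] h-\bigl||X|-k-2\bigr|&\text{otherwise}.\end{cases}
\]
The maximum of $\ell$ is $h$. So $\L_\Phi$ is uniform if and only if no $\gamma$ with $\ell(\gamma)<h$ satisfies (\ref{eq:local}).

Let $\gamma=(X,\epsilon)$ have $\ell(\gamma)<h$. If $\epsilon=0$, adding a vertex to $X$ increases $\ell$, which violates (\ref{eq:local}). Let $\epsilon=1$. Adding a suitable vertex increases $\ell$ if $X$ is dependent with $|X|<k+2$, or independent but not maximal. Removing a vertex increases $\ell$ if $|X|>k+2$. The only remaining case is that $X$ is a maximal independent set with $|X|<k$.

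In that case (\ref{eq:local}) does hold. Adding or removing any vertex lowers $\ell$ by $1$. For a heavy element $(Y,1)$ the left side is $|X\triangle Y|$. If $|Y|\le2$, this is less than $|X|+2w$. If $Y=V$, it is less than $h+2+|X|$. These bounds are the right sides of (\ref{eq:local}). So $\L_\Phi$ fails to be uniform exactly when $\Phi$ is satisfiable.
\end{proof}

\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether a lattice has the Riemann-Roch property. This remains true for the row lattices of simple strongly connected directed graphs.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:reduction}. For the second we realize $L=\cR\L_\Phi$ as a row lattice, as in~\cite{PPW,FL}, while keeping the multiplicities small. Recall that $L$ has the Riemann-Roch property if and only if $\L_\Phi$ does. Put $T=2w(k+2)$. Since $2r_i$ divides $T$ for all $i$, we have $T\L_{\one}\subseteq L$.

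For $1\le j\le n$ choose $b^j\in L$ supported on $\{0,\dots,j\}$, with $b^j_j$ negative and as close to zero as possible. Then $b^j_j\ge-T$. Any such vectors form a basis of $L$, and the Hermite normal form provides them in polynomial time. By adding multiples of $T(e_l-e_{j-1})$ we arrange that $-T<b^j_l\le0$ for all $l<j-1$. Take $b^j$ as the Laplacian row of $v_{j-1}$, and $T(e_n-e_0)$ as the row of $v_n$. The resulting directed graph has row lattice $L$ and multiplicities at most $T$. It contains the cycle $v_0\to v_1\to\dots\to v_n\to v_0$, so it is strongly connected.

Finally, replace each edge $u\to v$ by a path $u\to z\to v$ through a new vertex $z$. The new graph is simple, strongly connected and of polynomial size. The row of $z$ is $e_z-e_v$. So the substitutions $e_z\mapsto e_v$ induce a degree-preserving isomorphism of the groups of divisor classes, and they map effective divisors onto effective divisors. They therefore preserve ranks, and with them the Riemann-Roch property.
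\end{proof}

\end{document}
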